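# The helicity distribution beyond $H^{1/2}$: bounded variation, vortex sheets and explicit non-conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inversi and Sorella proved a local helicity balance, with a defect distribution $D[u]$, for Euler solutions in $L^\infty_{t,x}\cap L^2_tH^{1/2}_x$. We prove it under a weaker hypothesis, in which the squared increment in the $H^{1/2}$ seminorm is replaced by a product of two adjacent increments. The new class contains theirs, the class of Boutros and Titi, and all of $L^\infty_{t,x}\cap L^1_tBV_x$. On a vortex sheet the defect has density $\frac13|[u]|^3\kappa_g$, where $\kappa_g$ is the geodesic curvature of the slip lines. We construct bounded $BV$ solutions that conserve energy and have any prescribed smooth helicity profile.

## 1. Introduction

Let $\Omega$ be an open subset of $\mathbb R^3$ or the torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. A *weak solution* is a pair $u\in L^2_{\rm loc}$, $p\in L^1_{\rm loc}$ satisfying
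$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{in }\mathcal D'(\Omega\times(0,T)).$$
Put $\omega=\operatorname{curl}u$. A *mollifier* is any $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. Write $\rho_\varepsilon=\varepsilon^{-3}\rho(\cdot/\varepsilon)$ and $u_\varepsilon=\rho_\varepsilon*u$, and set
$$h_\varepsilon=u_\varepsilon\cdot\omega_\varepsilon,\qquad J_\varepsilon=h_\varepsilon u_\varepsilon+\big(p_\varepsilon-\tfrac12|u_\varepsilon|^2\big)\omega_\varepsilon,\qquad R_\varepsilon=u_\varepsilon\otimes u_\varepsilon-(u\otimes u)_\varepsilon .$$

### Known results

The local helicity balance $\partial_th+\operatorname{div}J=-D[u]$ is known in two classes.

* Inversi and Sorella [IS, Theorem 1.1] prove it, with $D[u]=2\lim\nabla\omega_\varepsilon:R_\varepsilon$, for $u$ locally in $L^\infty_{t,x}\cap L^2_tH^{1/2}_x$.
* Boutros and Titi [BT, Theorem 2.7] prove it on $\mathbb T^3$ for $u\in L^\infty_tH^{1/2+}_x\cap L^3_tW^{1/2+,3}_x$. This is the hypothesis of the July 2025 version. The last space is quoted in [IS] as $L^3_tW^{1/3+,3}_x$; Section 7 shows that $J_\varepsilon$ can diverge under that weaker assumption.

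Total helicity is conserved in $L^3_tB^{2/3}_{3,c_0}\cap L^\infty_tH^{1/2}$ [CCFS]; see [WWWY] for refinements.

In the other direction, Giri, Kwon and Novack [GKN] define a generalized helicity. For each $\beta<1/2$ they use convex integration to construct solutions in $C_t(H^\beta\cap L^{1/(1-2\beta)})$ with prescribed energy and generalized helicity. To my knowledge, these are the most regular solutions previously known not to conserve helicity.

### New results

Write $\delta_yu(x)=u(x+y)-u(x)$. For a ball $B$ let $B^y=\{x:x\pm y\in B\}$, and define
$$N_r(u;B)=\int_{\mathbb R^3}\big\|\,|\delta_yu|\,|\delta_{-y}u|\,\big\|_{L^r(B^y)}\frac{dy}{|y|^4}.$$

**Theorem A.** *Let $1\le r\le 3/2$, and let $r'$ be the conjugate exponent. Let $(u,p)$ be a weak solution such that, for every ball $B\Subset\Omega$ and interval $I\Subset(0,T)$,*
$$\int_I\big(1+\|u\|_{L^{r'}(B)}\big)\Big(N_r(u;B)+\|u\|^2_{L^{r'}(B)}+\|p\|_{L^1(B)}\Big)\,dt<\infty. \tag{H}$$
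*Then the following hold.*

1. *$h_\varepsilon$, $J_\varepsilon$ and $2\nabla\omega_\varepsilon:R_\varepsilon$ converge in $\mathcal D'(\Omega\times(0,T))$. Their limits $h$, $J$ and $D[u]$ do not depend on the mollifier, and*
$$\partial_th+\operatorname{div}J=-D[u].$$
2. *$p\in L^1_{\rm loc}((0,T);W^{1,r}_{\rm loc}(\Omega))$.*
3. *Energy is locally conserved: $\partial_t\frac{|u|^2}2+\operatorname{div}\big((\frac{|u|^2}2+p)u\big)=0$.*

**Corollary B.** *Theorem A applies if any one of the following holds locally:*

* *(a) $u\in L^\infty_{t,x}\cap L^2_tH^{1/2}_x$;*
* *(b) $u\in L^3_tB^{1/2}_{3,2}$ and $p\in L^{3/2}_tL^1_x$;*
* *(c) $u\in L^3_tH^{5/6}_x$ and $p\in L^{3/2}_tL^1_x$;*
* *(d) $u\in L^\infty_{t,x}\cap L^1_tBV_x$.*

*In case (d), $h$ is the measure $u^*\cdot\omega$, where $u^*(t)$ is the precise representative of $u(t)$.*

Case (a) is the theorem of [IS], whose density and flux are the limits of the same $h_\varepsilon$ and $J_\varepsilon$. Case (b) contains the class of [BT], since on $\mathbb T^3$ the condition on the mean-zero pressure is automatic. Case (d) allows jumps across surfaces, which $H^{1/2}$ excludes. Energy conservation in case (d) was already known [DI, I].

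The defect can be computed on a *smooth vortex sheet*. By this we mean a solution equal to $(u^\pm,p^\pm)$ on $\{\pm\varphi>0\}$, where $\varphi,u^\pm,p^\pm$ are smooth, $(u^\pm,p^\pm)$ solves the Euler equations on its own side, and on $\Sigma_t=\{\varphi(\cdot,t)=0\}$ we have
$$\nabla\varphi\ne0,\qquad p^+=p^-,\qquad \partial_t\varphi+u^\pm\cdot\nabla\varphi=0.$$
Such a pair is a weak solution and falls under case (d).

**Theorem C.** *For a smooth vortex sheet, let $a=u^+-u^-$ and $\nu=\nabla\varphi/|\nabla\varphi|$. Then*
$$D[u]=\tfrac13\,(\nu\times a)\cdot(a\cdot\nabla a)\ \mathcal H^2|_{\Sigma_t}\,dt .$$
*Where $a\neq0$, the density equals $\frac13|a|^3\kappa_g$, with $\kappa_g$ the geodesic curvature in $\Sigma_t$ of the integral curves of $a$.*

For bounded $BV$ fields that are periodic or compactly supported, the total helicity is $H=\langle h,1\rangle=\int u^*\cdot d\omega$. On $\mathbb T^3$ it is also the generalized helicity of [GKN], by Lemma 5.

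**Theorem D.** *There are weak solutions in $L^\infty([0,T];BV\cap L^\infty)\cap C([0,T];L^2)$, conserving energy locally, of each of the following kinds.*

* *(a) An explicit smooth vortex sheet on $\mathbb T^3$ with $H(t)=16\pi^2\dfrac{\cosh t}{1+\cosh t}$.*
* *(b) For any $f\in C^\infty([0,T])$, a solution on $\mathbb T^3$ with $H=f$.*
* *(c) A compactly supported smooth vortex sheet in $\mathbb R^3$ with non-constant $H$.*

Thus $D[u]\ne0$ does occur in Theorem A. Since $BV\cap L^\infty\subset B^{1/2}_{2,\infty}\cap B^{1/3}_{3,\infty}$, the periodic solutions lie in all the spaces of [GKN] at once and reach the endpoint exponents $1/2$ and $1/3$. They do not lie in $H^{1/2}$, so they do not settle the conjecture of Buckmaster and Vicol on non-conservation in $C_tH^{1/2}_x$, discussed in [GKN].

**Origins of the ideas.** Products of adjacent increments appear in Chentsov's criterion for processes with jumps [Ch]. Summing the defect in the triangle inequality over scales is familiar from quantitative differentiation, for example [CKN]. Controlling line integrals by areas of small triangles goes back to Young [Y]. Section 3 is in the spirit of Constantin's local pressure formulas [Co]. Identity (7) below is from [IS].

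## 2. Three lemmas on increments

Put $b(x,y)=|\delta_yu(x)|\,|\delta_{-y}u(x)|$. The first lemma replaces the false embedding $BV\cap L^\infty\subset H^{1/2}$.

**Lemma 1.** *If $u\in BV\cap L^\infty$ on $X=\mathbb R^3$ or $\mathbb T^3$, then*
$$\int_{\mathbb R^3}\int_X b(x,y)\,dx\,\frac{dy}{|y|^4}\le 32\pi\log2\ \|u\|_\infty\,|Du|(X).$$

*Proof.* Let $\Lambda=4\|u\|_\infty>0$ and $g(s)=s-s^2/(2\Lambda)$. The function $g$ increases on $[0,\Lambda]$, and $g(s)+g(s')-g(s+s')=ss'/\Lambda$. By the triangle inequality,
$$b(x,y)\le\Lambda\big[g(|\delta_yu(x)|)+g(|\delta_{-y}u(x)|)-g(|u(x+y)-u(x-y)|)\big].$$
The function $\Phi(y)=\int_Xg(|\delta_yu|)\,dx$ is even and bounded, and $0\le\Phi(y)\le|y|\,|Du|(X)$. Integrating in $x$ gives $\int_Xb\,dx\le\Lambda(2\Phi(y)-\Phi(2y))$. For $\tau>0$, a change of variables gives
$$\int_{|y|>\tau}\frac{2\Phi(y)-\Phi(2y)}{|y|^4}\,dy=2\int_{\tau<|y|<2\tau}\frac{\Phi(y)}{|y|^4}\,dy\le8\pi\log2\ |Du|(X).$$
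Let $\tau\to0$. ∎

The quantity $b$ involves only collinear triples of points. It nevertheless controls the area spanned by the values of $u$ at any three points.

**Lemma 2.** *For every map $u:\mathbb R^3\to\mathbb R^3$ and all $x,y,z$,*
$$|\delta_yu(x)\times\delta_zu(x)|\le4\sum_{c\in\{0,y,z\}}\ \sum_{\substack{i,j\in\mathbb Z\\0<|i|+|j|\le4}}b(x+c,\,iy+jz).$$

*Proof.* Label the points $x,x+y,x+z$ as $P,Q,S$ so that $d=|u(P)-u(Q)|$ is the smallest of the three distances between their images. Let
$$\mu=\min\big(|u(S)-u(P)|,\,|u(S)-u(Q)|\big)\ge d.$$
The left side of the inequality is twice the area of the image triangle, so it is at most $d\mu$. We may assume $d>0$.

Define
$$A_1=2P-Q,\qquad A_2=2S-A_1,\qquad A_3=2S-Q,\qquad Z=2Q-A_2=2P-A_3 .$$
The five triples
$$(Q,P,A_1),\quad(A_1,S,A_2),\quad(A_2,Q,Z),\quad(Q,S,A_3),\quad(A_3,P,Z)$$
are arithmetic progressions. For each of them, the product of the two increments of $u$ is a term of the sum. Suppose that all five products are less than $d\mu/4$. Using them in order, we get:

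1. $|u(A_1)-u(P)|<\mu/4$, hence $|u(A_1)-u(S)|>3\mu/4$.
2. $|u(A_2)-u(S)|<d/3$, hence $|u(A_2)-u(Q)|>2\mu/3$.
3. $|u(Z)-u(Q)|<3d/8$.
4. $|u(A_3)-u(S)|<d/4$, hence $|u(A_3)-u(P)|>3\mu/4$.
5. $|u(Z)-u(P)|<d/3$.

Items 3 and 5 give $d<17d/24$, a contradiction. ∎

**Notation through Section 4.** Assume (H). Fix balls $U\Subset B\Subset\Omega$ and an interval $I\Subset(0,T)$. Let $\varepsilon\le\varepsilon_0:=\frac1{20}\min(1,\operatorname{dist}(U,\partial B))$. Constants may depend on $U,B,r$ and the kernels, but not on $t$ or $\varepsilon$. At each time put
$$L=1+\|u\|_{L^{r'}(B)},\qquad M=N_r(u;B)+\|u\|_{L^{r'}(B)}^2+\|p\|_{L^1(B)},$$
$$m(y)=\|b(\cdot,y)\|_{L^r(B^y)},\qquad n(\varepsilon)=\varepsilon^{-4}\int_{B_{8\varepsilon}}m(y)\,dy,\qquad\eta(\varepsilon)=\int_{B_{8\varepsilon}}\frac{m(y)}{|y|^4}\,dy .$$
Hypothesis (H) says that $LM\in L^1(I)$. Summing a geometric series gives
$$\sum_{j\ge0}n(2^{-j}\varepsilon)\le C\eta(\varepsilon)\le CM. \tag{1}$$
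Lemma 2 and the changes of variables $w=iy+jz$ give
$$\varepsilon^{-7}\int_{B_{2\varepsilon}}\int_{B_{2\varepsilon}}\|\delta_yu\times\delta_zu\|_{L^r(U)}\,dy\,dz\le Cn(\varepsilon). \tag{2}$$

**Lemma 3.** $\|u_\varepsilon-u\|_{L^{2r}(U)}\le C\varepsilon^{1/3}M^{1/2}$.

*Proof.* Let $U_s=U+B_s$, and let $S(\varepsilon)$ be the average of $\|\delta_yu\|^2_{L^{2r}(U_{2\varepsilon})}$ over $y\in B_\varepsilon$. Pointwise,
$$|\delta_yu(x)|^2+|\delta_yu(x-y)|^2\le|\delta_{2y}u(x-y)|^2+2b(x,y).$$
Take the $L^r(U_{3\varepsilon})$ norm, use $(s+s')^r\ge s^r+s'^r$ on the left, and average over $y\in B_\varepsilon$. This gives $2^{1/r}S(\varepsilon)\le S(2\varepsilon)+C\varepsilon n(\varepsilon)$, and therefore
$$\varepsilon^{-1/r}S(\varepsilon)\le(2\varepsilon)^{-1/r}S(2\varepsilon)+Cn(\varepsilon).$$
Iterate until the scale lies in $(\varepsilon_0/2,\varepsilon_0]$. At that scale $S\le CM$, because $2r\le r'$. By (1), $S(\varepsilon)\le C\varepsilon^{1/r}M\le C\varepsilon^{2/3}M$. Finally, $\|u_\varepsilon-u\|^2_{L^{2r}(U)}\le CS(\varepsilon)$. ∎

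## 3. The pressure

For a.e. $t$ we have $\operatorname{div}u=0$ and $-\Delta p=\partial_i\partial_j(u_iu_j)$ in $\Omega$. Repeated indices are summed. The next proof uses no singular integrals, so it includes the case $r=1$.

**Lemma 4.** *For a.e. $t\in I$, $\|p\|_{W^{1,r}(U)}\le CM$.*

*Proof.* Let $\zeta$ be a radial mollifier. The function $\zeta_{1/2}-\zeta$ is radial with zero integral. By Newton's theorem it equals $\Delta\Psi$ for some $\Psi\in C_c^\infty(B_1)$. Hence, for $x\in U$ and fixed $k$,
$$\partial_k(\zeta_{\varepsilon/2}-\zeta_\varepsilon)*p\,(x)=\int\partial_i\partial_jK(w)\,(u_iu_j)(x+w)\,dw, \tag{3}$$
where $K(w)=-\varepsilon^2(\partial_k\Psi_\varepsilon)(-w)$. This kernel is supported in $B_\varepsilon$ and satisfies $|\nabla^lK|\le C_l\varepsilon^{-2-l}$.

At the point $X=x+w$, insert the identity
$$u_iu_j(X)=\delta_\xi u_i(X)\,\delta_{-\xi}u_j(X)+u_i(X+\xi)u_j(X)+u_i(X)u_j(X-\xi)-u_i(X+\xi)u_j(X-\xi),$$
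and integrate against $\zeta_\varepsilon(\xi)\,d\xi$. The contribution of the first term has $L^r(U)$ norm at most $C\varepsilon^{-4}\int_{B_\varepsilon}m\le Cn(\varepsilon)$.

Up to sign, each of the other three contributions has the form
$$\iint\partial_i\partial_jK(w)\,\zeta_\varepsilon(\xi)\,u_i(x+w+s\xi)\,u_j(x+w+s'\xi)\,dw\,d\xi,$$
with distinct $s,s'\in\{-1,0,1\}$. Change variables to $y=w+s\xi$ and $z=w+s'\xi$, and put $F(y,z)=|s-s'|^{-3}K(w)\zeta_\varepsilon(\xi)$. Then $F\in C_c^\infty(B_{2\varepsilon}\times B_{2\varepsilon})$ and $|\nabla^2F|\le C\varepsilon^{-7}$. The contribution becomes
$$\iint(\partial_{y_i}+\partial_{z_i})(\partial_{y_j}+\partial_{z_j})F\ \,u_i(x+y)\,u_j(x+z)\,dy\,dz .$$

Since $\operatorname{div}u=0$, the terms containing $\partial_{y_i}$ or $\partial_{z_j}$ vanish. For the same reason, $\iint\partial_{y_j}\partial_{z_i}F\,u_j(x+y)u_i(x+z)\,dy\,dz=0$. Moreover, $\partial_{y_j}\partial_{z_i}F$ has zero integral in each variable separately, so we may subtract $u(x)$ from each factor. The contribution therefore equals
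$$\iint\partial_{y_j}\partial_{z_i}F\,\big(\delta_yu_i\,\delta_zu_j-\delta_yu_j\,\delta_zu_i\big)(x)\,dy\,dz .$$
By (2), its $L^r(U)$ norm is at most $Cn(\varepsilon)$.

Thus (3) is bounded by $Cn(\varepsilon)$ in $L^r(U)$. Sum over $\varepsilon=2^{-j}\varepsilon_0$, using (1) and $\|\nabla\zeta_{\varepsilon_0}*p\|_{L^r(U)}\le C\|p\|_{L^1(B)}$. We obtain $\|\nabla p\|_{L^r(U)}\le CM$. Poincaré's inequality completes the proof. ∎

## 4. Proofs of Theorem A and Corollary B

Part 2 of Theorem A is Lemma 4. Put
$$e(\varepsilon)=L\eta(\varepsilon)+\varepsilon^{1/3}L^2M^{1/2}.$$
We have $L^2M^{1/2}\le L^3+LM\le C(1+LM)$. By dominated convergence, $e(\varepsilon)\to0$ for a.e. $t$ and in $L^1(I)$.

**Step 1: the velocity terms.** The components of $h_\varepsilon$, $h_\varepsilon u_\varepsilon$ and $|u_\varepsilon|^2\omega_\varepsilon$ are sums of expressions $\mathcal T(u_\varepsilon)$, where
$$\mathcal T(v)=\alpha(v)\cdot\partial_kv$$
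and $\alpha:\mathbb R^3\to\mathbb R^3$ is a polynomial of degree at most two.

Let $\rho,\tilde\rho$ be mollifiers. Set $w=(\tilde\rho_\varepsilon-\rho_\varepsilon)*u$ and $v^s=\rho_\varepsilon*u+sw$ for $0\le s\le1$. Direct differentiation gives
$$\partial_s\mathcal T(v^s)=\partial_k\big(\alpha(v^s)\cdot w\big)+(\operatorname{curl}\alpha)(v^s)\cdot(w\times\partial_kv^s). \tag{4}$$

The kernels defining $w$ and $\partial_kv^s$ have zero mean. Hence these fields are integrals of $\delta_yu$ over $B_\varepsilon$, against weights bounded by $C\varepsilon^{-3}$ and $C\varepsilon^{-4}$ respectively. By (2),
$$\|w\times\partial_kv^s\|_{L^r(U)}\le Cn(\varepsilon).$$
Also $\|(\operatorname{curl}\alpha)(v^s)\|_{L^{r'}(U)}\le CL$. Since $r\le3/2$, we have $\frac2{r'}+\frac1{2r}\le1$, so Lemma 3 gives
$$\|\alpha(v^s)\cdot w\|_{L^1(U)}\le C\varepsilon^{1/3}L^2M^{1/2}.$$
Integrating (4) in $s$, we obtain for $\phi\in C_c^\infty(U)$
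$$\Big|\int\phi\,\big(\mathcal T(\tilde\rho_\varepsilon*u)-\mathcal T(\rho_\varepsilon*u)\big)\,dx\Big|\le C\|\phi\|_{C^1}\big(Ln(\varepsilon)+\varepsilon^{1/3}L^2M^{1/2}\big). \tag{5}$$

The constant is uniform over $\tilde\rho=\rho_\lambda$ with $\frac12\le\lambda\le1$. Telescoping and using (1), we find for all $\varepsilon'<\varepsilon$
$$\Big|\int\phi\,\big(\mathcal T(u_{\varepsilon'})-\mathcal T(u_\varepsilon)\big)\,dx\Big|\le C\|\phi\|_{C^1}\,e(\varepsilon).$$
So $\mathcal T(u_\varepsilon)$ converges in $\mathcal D'(U)$ for a.e. $t$, and in $\mathcal D'(U\times I)$. By (5), the limit does not depend on $\rho$.

**Step 2: the pressure term.** Write
$$p_\varepsilon\omega_\varepsilon=\operatorname{curl}(p_\varepsilon u_\varepsilon)-\nabla p_\varepsilon\times u_\varepsilon .$$
By Lemma 4 on a slightly larger ball, $p_\varepsilon\to p$ in $W^{1,r}(U)$ for a.e. $t$. Also $u_\varepsilon\to u$ in $L^{r'}(U)$ if $r>1$, and boundedly a.e. if $r=1$.

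Hence $p_\varepsilon u_\varepsilon\to pu$ and $\nabla p_\varepsilon\times u_\varepsilon\to\nabla p\times u$ in $L^1(U)$ for a.e. $t$. For small $\varepsilon$ their norms are at most $CLM$, so the convergence also holds in $L^1(U\times I)$. Together with Step 1, this defines $h$ and $J$ independently of $\rho$.

**Step 3: the commutator terms.** The $l$-th column of $R_\varepsilon$ is
$$R^l_\varepsilon(x)=\int\rho_\varepsilon(-y)\,\big(u_{\varepsilon,l}(x)-u_l(x+y)\big)\,\delta_yu(x)\,dy .$$
Let $X^{kl}=\partial_ku_\varepsilon\times R^l_\varepsilon$. By Hölder's inequality and (2), $\|X^{kl}\|_{L^1(U)}\le CLn(\varepsilon)\le Ce(\varepsilon)$. Hypothesis (H) also gives $u\in L^3(B\times I)$. Therefore
$$X^{kl}\to0\quad\text{and}\quad|u_\varepsilon||R_\varepsilon|\to0\qquad\text{in }L^1(U\times I). \tag{6}$$

The quantities
$$(R_\varepsilon\omega_\varepsilon)_l=\sum_k(X^{kl})_k,\qquad\nabla u_\varepsilon:R_\varepsilon=\sum_{k,l}\big((R^l_\varepsilon)_k\,\partial_ku_{\varepsilon,l}-(R^l_\varepsilon)_l\,\partial_ku_{\varepsilon,k}\big)$$
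are linear combinations of components of the $X^{kl}$. The second formula uses $\operatorname{div}u_\varepsilon=0$. So both tend to zero in $L^1(U\times I)$.

**Step 4: the balance laws.** The mollified equation is
$$\partial_tu_\varepsilon+u_\varepsilon\cdot\nabla u_\varepsilon+\nabla p_\varepsilon=g,\qquad g:=\operatorname{div}R_\varepsilon .$$
It shows that $u_\varepsilon\in W^{1,1}(I;C^k(\overline U))$ for every $k$, which justifies the product rule. We get
$$\partial_th_\varepsilon+\operatorname{div}J_\varepsilon=\omega_\varepsilon\cdot g+u_\varepsilon\cdot\operatorname{curl}g=2\omega_\varepsilon\cdot g-\operatorname{div}(u_\varepsilon\times g).$$
Equivalently,
$$\partial_th_\varepsilon+\operatorname{div}J_\varepsilon=-2\nabla\omega_\varepsilon:R_\varepsilon+\operatorname{div}\big(2R_\varepsilon\omega_\varepsilon+X^{ll}-\partial_l(u_\varepsilon\times R_\varepsilon^l)\big). \tag{7}$$
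The left side converges by Steps 1 and 2. The last divergence tends to zero by Step 3. This proves part 1.

Part 3 follows from Steps 2 and 3 by passing to the limit in
$$\partial_t\tfrac{|u_\varepsilon|^2}2+\operatorname{div}\Big(\big(\tfrac{|u_\varepsilon|^2}2+p_\varepsilon\big)u_\varepsilon-R_\varepsilon u_\varepsilon\Big)=-\nabla u_\varepsilon:R_\varepsilon.\qquad∎$$

**Proof of Corollary B.** Since $2b\le|\delta_yu|^2+|\delta_{-y}u|^2$, we have $N_r(u;B)\le C\|u\|^2_{B^{1/2}_{2r,2}(B)}$. This gives (a) with $r=1$ and (b) with $r=3/2$. It gives (c) with $r=9/7$, because $H^{5/6}\subset B^{1/2}_{18/7,2}\cap L^{9/2}$. For (d), take $r=1$ and apply Lemma 1 to $u$ times a cutoff equal to one on $B$.

To identify $h$ in case (d), we use two standard facts [AFP, §3.7]. First, $\mathcal H^2$-a.e. point is a Lebesgue point or an approximate jump point of a $BV$ function. Second, $|Du|$ vanishes on $\mathcal H^2$-null sets. At jump points, $u^*$ is the mean of the two traces. It follows that
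$$\sigma_\varepsilon*u\to u^*\quad\text{boundedly and }|Du|\text{-a.e.} \tag{8}$$
for every even Schwartz kernel $\sigma$ of unit mass.

Take $\rho$ even and $\sigma=\rho*\rho$. For a test function $\phi$ we have $\int\phi h_\varepsilon\,dx=\int(\phi u_\varepsilon)_\varepsilon\cdot d\omega$, and $(\phi u_\varepsilon)_\varepsilon=\phi\,\sigma_\varepsilon*u+O(\varepsilon)$. By (8), the limit is $\int\phi\,u^*\cdot d\omega$. ∎

## 5. Proof of Theorem C

Let $\chi=\mathbf 1_{\{\varphi>0\}}$, so that $\nabla\chi=\nu\,\mathcal H^2|_{\Sigma_t}\,dt$. A bar denotes the mean of the $+$ and $-$ values of a quantity, and square brackets denote their difference. Put
$$\Gamma=\nabla\chi\times a,\qquad q=\bar p-\tfrac12|\bar u|^2 .$$
The measure $\Gamma$ is the singular part of $\omega$. We have
$$a\cdot\nabla\chi=0,\qquad\partial_t\chi+u^\pm\cdot\nabla\chi=0,\qquad\nabla\chi\times\nabla[p]=0,\qquad\operatorname{div}\Gamma=-[\omega]\cdot\nabla\chi. \tag{9}$$

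**The density and flux.** Locally uniformly, $u_\varepsilon=u^-+\chi_\varepsilon a+O(\varepsilon)$ and $p_\varepsilon=p+O(\varepsilon)$. Also $\Gamma_\varepsilon-\nabla\chi_\varepsilon\times a\to0$ in $L^1_{\rm loc}$. For each integer $j\ge0$,
$$\chi_\varepsilon^j\nabla\chi_\varepsilon=\frac{\nabla\chi_\varepsilon^{j+1}}{j+1}\rightharpoonup\frac{\nabla\chi}{j+1}\qquad\text{as measures.}$$
So the singular parts of $h$ and $J$ are obtained by averaging the coefficients of $\omega$ over the segment $\bar u+sa$, $|s|\le\frac12$. Since $a\cdot\Gamma=0$,
$$h=h^{\rm ac}+\bar u\cdot\Gamma,\qquad J=J^{\rm ac}+(\bar u\cdot\Gamma)\bar u+\big(q-\tfrac1{24}|a|^2\big)\Gamma .$$
Here $h^{\rm ac}$ and $J^{\rm ac}$ are the classical expressions off the sheet.

**The bulk terms.** Helicity is locally conserved on each side. By (9),
$$\partial_th^{\rm ac}+\operatorname{div}J^{\rm ac}=\big[(p-\tfrac12|u|^2)\omega\big]\cdot\nabla\chi=\Big(\big(q-\tfrac18|a|^2\big)[\omega]-(\bar u\cdot a)\bar\omega\Big)\cdot\nabla\chi. \tag{10}$$

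**The sheet terms.** Let $(\mathcal Lv)_i=\partial_tv_i+\bar u\cdot\nabla v_i+v_j\partial_i\bar u_j$. Differentiating the transport equation for $\chi$ gives $\mathcal L\nabla\chi=0$. The mean and the difference of the two Euler equations give, on the sheet,
$$\mathcal L\bar u=-\nabla q-\tfrac14a\cdot\nabla a,\qquad\mathcal La=a\times\bar\omega-\nabla[p].$$
The Leibniz rule for the triple product $\bar u\cdot(\nabla\chi\times a)$, together with (9), yields
$$\begin{aligned}\partial_t(\bar u\cdot\Gamma)+\operatorname{div}\big((\bar u\cdot\Gamma)\bar u\big)&=\mathcal L\bar u\cdot\Gamma+\bar u\cdot(\nabla\chi\times\mathcal La)\\&=-\nabla q\cdot\Gamma-\tfrac14(a\cdot\nabla a)\cdot\Gamma+(\bar u\cdot a)\,\bar\omega\cdot\nabla\chi .\end{aligned} \tag{11}$$

Set $Y=(a\cdot\nabla a)\cdot\Gamma$ and $Z=|a|^2[\omega]\cdot\nabla\chi$. From $a\cdot\nabla a=\frac12\nabla|a|^2-a\times[\omega]$ we get $Y=\frac12\Gamma\cdot\nabla|a|^2+Z$. Hence
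$$\operatorname{div}(|a|^2\Gamma)=2Y-3Z,\qquad\operatorname{div}(q\Gamma)=\nabla q\cdot\Gamma-q[\omega]\cdot\nabla\chi .$$
Combining these with (10) and (11),
$$-D[u]=-\tfrac18Z-\tfrac14Y-\tfrac1{24}(2Y-3Z)=-\tfrac13Y .$$
This is the stated formula. Finally, with $\tau=a/|a|$, the geodesic curvature is $\kappa_g=(\nu\times\tau)\cdot(\tau\cdot\nabla\tau)$. ∎

## 6. Non-conservation of helicity

In [GKN], a field $u$ on the torus is said to have generalized helicity $H$ if two conditions hold:

* (i) $\langle\omega,\sigma_\varepsilon*u\rangle\to H$ for every Schwartz kernel $\sigma$ of unit mass.
* (ii) $\sum_{j,k\ge0}\big|\int P_ju\cdot\operatorname{curl}P_ku\big|<\infty$ for every smooth dyadic Littlewood–Paley decomposition $(P_j)$.

**Lemma 5.** *Every $u\in BV\cap L^\infty(\mathbb T^3)$ has generalized helicity $\int u^*\cdot d\omega$.*

*Proof.* The operator curl is symmetric and commutes with convolution. So the pairing in (i) depends only on the even part of $\sigma$, and (i) follows from (8).

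In (ii), only terms with $|j-k|\le C$ are nonzero. For $j,k\ge1$ the kernels are Schwartz functions with zero mean. With $\varepsilon=2^{-j}$, such a term is therefore at most
$$C\iint_{\mathbb R^3\times\mathbb R^3}\frac{\varepsilon}{(\varepsilon+|y|+|z|)^8}\,\|\delta_yu\times\delta_zu\|_{L^1}\,dy\,dz .$$
These weights sum over $j$ to at most $C(|y|+|z|)^{-7}$. Apply Lemma 2 and change variables as in (2), using $\int(|y|+|w|)^{-7}dy=C|w|^{-4}$. The sum is at most $C\int\|b(\cdot,w)\|_{L^1}|w|^{-4}dw$, which is finite by Lemma 1. ∎

### A reversal construction

Let $(W,P)$ be a steady $C^2$ Euler flow on $\mathbb T^2$. Let $E$ be an open set with $C^2$ boundary to which $W$ is tangent. Let $\Theta\in C^1$ solve $\partial_t\Theta+W\cdot\nabla\Theta=0$. Define a field independent of $x_3$ by
$$u=(v,\theta),\qquad v=(2\cdot\mathbf 1_E-1)W,\qquad\theta=\mathbf 1_E\Theta .$$
Then $\operatorname{div}v=0$, $v\otimes v=W\otimes W$ and $\partial_t\theta+\operatorname{div}(\theta v)=0$. So $(u,P)$ is a weak solution on $\mathbb T^3$ in the class of Theorem D. Like every solution in that class, it conserves energy locally by Theorem A.

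Integration by parts gives $\int_{\mathbb T^3}h_\varepsilon=4\pi\int_{\mathbb T^2}\theta_\varepsilon\operatorname{curl}v_\varepsilon$. The singular part of $\operatorname{curl}v$ is $-2W\cdot d\ell$ on the positively oriented boundary $\partial E$. There $\theta^*=\Theta/2$. Hence
$$H(t)=4\pi\Big(\int_E\Theta\operatorname{curl}W\,dx-\oint_{\partial E}\Theta\,W\cdot d\ell\Big). \tag{12}$$
The first integral is constant in time, since $W$ transports both factors and preserves $E$.

### Proof of Theorem D(a)

Take
$$W=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2),\qquad P=\tfrac14(\cos2x_1+\cos2x_2),$$
with $E=\{0<x_2<\pi\}$ and $\Theta|_{t=0}=\sin x_1$. Since $\operatorname{curl}W=2\sin x_1\sin x_2$, the first integral in (12) equals $4\pi$.

On the lines $x_2=0$ and $x_2=\pi$, the transport equation reads $\partial_t\Theta\pm\sin x_1\,\partial_1\Theta=0$. Its solution is
$$\Theta=\frac{\sin x_1}{\cosh t\pm\cos x_1\sinh t}.$$
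Each line contributes to the boundary integral the amount
$$\int_0^{2\pi}\frac{\sin^2x_1\,dx_1}{\cosh t\pm\cos x_1\sinh t}=\frac{2\pi}{1+\cosh t}.$$
Therefore $H(t)=16\pi^2\cosh t/(1+\cosh t)$. ∎

### Proof of Theorem D(b)

We use the following result of Enciso, Fernández and Ruiz [EFR, Theorem 1.1 and its precise form in §2]. There is a steady planar Euler flow $W=\nabla^\perp\psi$, with $0\le\psi\in C^4_c(\mathbb R^2)$, such that $\{\psi>0\}$ is an annular domain whose outer boundary is not a circle. After rescaling and adding a constant to the pressure, both $W$ and $P$ are supported in the unit disc.

*A streamline with non-constant speed.* Let $c\downarrow0$ through regular values of $\psi$. Take the component of $\{\psi>c\}$ containing a fixed loop around the annulus, and fill in its holes. These Jordan domains increase to the filled annulus, which is not a disc. So one of them is bounded by a regular closed streamline $\gamma_0$ that is not a circle.

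Near $\gamma_0$ the level sets are closed streamlines, and $\Delta\psi=F(\psi)$ for some function $F$. If also $|\nabla\psi|=G(\psi)$ there, the curvature $F/G-G'$ would be constant on $\gamma_0$, which is impossible. Hence $|W|$ is non-constant on some regular closed streamline $\gamma$. Let $E$ be its interior.

*One frequency.* Parametrize $\gamma$ by $\dot\gamma=W(\gamma)$, with period $\tau$. The boundary integral in (12) is
$$\pm\int_0^\tau\Theta(\gamma(s-t),0)\,|W(\gamma(s))|^2\,ds .$$
The function $|W\circ\gamma|^2$ has a nonzero Fourier coefficient at some frequency $\lambda>0$. Choose initial data supported near $\gamma$ whose restrictions to $\gamma$ are suitable combinations of $\cos\lambda s$ and $\sin\lambda s$. We obtain solutions $(v,\theta^{\cos})$ and $(v,\theta^{\sin})$ whose helicities are $\cos\lambda t$ and $\sin\lambda t$, up to additive constants.

In action-angle coordinates near $\gamma$, the flow of $W$ is a shear. So $\theta^{\cos}$ and $\theta^{\sin}$ are bounded, and their $BV$ norms are at most $C(1+|t|)$.

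*Superposition.* Extend $f$ smoothly and $2T$-periodically, and write
$$f=c_0+\sum_{k\ge1}\big(c_k\cos(k\pi t/T)+s_k\sin(k\pi t/T)\big).$$
Choose disjoint discs in $\mathbb T^2$ with centres $z_k$ and radii $\ell_k=k^{-2}$, leaving room for one more disc. With $\mu_k=k\pi/(\lambda T)$, set
$$v_k=\mu_k\ell_k\,v\Big(\frac{x-z_k}{\ell_k}\Big),\qquad\theta_k=\frac1{\mu_k\ell_k^2}\big(c_k\theta^{\cos}+s_k\theta^{\sin}\big)\Big(\frac{x-z_k}{\ell_k},\mu_kt\Big).$$
With the pressure $(\mu_k\ell_k)^2P((x-z_k)/\ell_k)$, this is a solution supported over the $k$-th disc. Its helicity is the $k$-th term of the series for $f$, plus a constant.

On $[0,T]$ we have
$$\|v_k\|_\infty\le Ck^{-1},\qquad\|v_k\|_{BV}\le Ck^{-3},\qquad\|\theta_k\|_\infty+\|\theta_k\|_{BV}\le Ck^3(|c_k|+|s_k|).$$
The supports are disjoint and the coefficients decay rapidly. So the sum converges in $BV\cap L^\infty$, uniformly in time, to a weak solution. The functional $\int u^*\cdot d\omega$ is continuous in that norm, so $H-f$ is constant.

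Finally, place in the spare disc a smooth steady flow $(v_0,c\operatorname{curl}v_0)$, where $v_0\neq0$ is a compactly supported circular flow. Its helicity is $4\pi c\int|\operatorname{curl}v_0|^2$, and a suitable $c$ removes the constant. ∎

### Proof of Theorem D(c)

Use cylindrical coordinates $(r,\phi,z)$. Gavrilov [G] constructed an axisymmetric steady Euler flow $V\in C_c^\infty(\mathbb R^3)$, supported away from the axis, with swirl $V_\phi\not\equiv0$. Its mirror image $V-2V_\phi e_\phi$ is a steady flow with the same pressure.

By compact support, the open set $\{V_\phi^2\partial_zV_\phi>0\}$ is nonempty. Choose a smooth axisymmetric solid torus $E_0$ inside it, and let $E_t$ be its image under the flow of $V$. Set $u=V-2V_\phi e_\phi$ in $E_t$ and $u=V$ elsewhere.

Since $e_\phi$ is tangent to $\partial E_t$, this is a smooth vortex sheet, with $\nu$ the outward normal and $a=2V_\phi e_\phi$. We have $a\cdot\nabla a=-4V_\phi^2e_r/r$, so
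$$(\nu\times a)\cdot(a\cdot\nabla a)=8V_\phi^3\,\nu_z/r .$$
Theorem C and the divergence theorem give
$$H'(t)=-8\int_{E_t}\frac{V_\phi^2\,\partial_zV_\phi}{r}\,dx .$$
This is negative for $t$ near $0$. ∎

## 7. Two limits on further extension

**The summability over scales cannot be relaxed.** The field
$$u=\sum_{k\ge1}k^{-1/2}2^{-k/2}\big(\sin(2^kx_3),\,\cos(2^kx_3),\,0\big)$$
is a steady solution with $p=0$. It lies in $B^{1/2}_{\infty,q}$ for every $q>2$. However,
$$\int h_\varepsilon\,dx=(2\pi)^3\sum_kk^{-1}|\hat\rho(2^k\varepsilon e_3)|^2\to\infty .$$
So the summability index $2$ in Corollary B(a) and (b) is optimal.

**The space $L^\infty_t(H^{1/2+}\cap W^{1/3+,3})$ does not suffice.** Let $v_0$ be a smooth circular flow and $\theta_0$ a smooth radial function, both supported in the unit disc, with $\int\theta_0\operatorname{curl}v_0=1$. For small $\ell$, form a block from two ingredients:

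* a smooth radial vertical jet, supported in a disc of radius $2\ell$ and equal to $\ell^{-1/4}$ on the concentric disc of radius $\ell$;
* on the order of $\ell^{-3/2}$ disjoint copies of $(v_0,\theta_0)$ in the smaller disc, each dilated to radius $\ell^{7/4}$.

The block is a smooth steady solution $(v,\theta)$, with bounded pressure supported in the block. By interpolation, its $H^s$ and $W^{\sigma,3}$ norms are bounded by positive powers of $\ell$ when $s<4/7$ and $\sigma<8/21$.

Integration by parts gives
$$\int_{\mathbb T^2}J\cdot e_3=\int_{\mathbb T^2}\big(\theta^2+p-\tfrac12|v|^2\big)\operatorname{curl}v .$$
Each small copy contributes $\ell^{7/4}(2\ell^{-1/4}+O(1))$. So the flux of the block is bounded below by a positive constant.

Now add disjoint blocks of sizes $\ell_k\le2^{-k}$, chosen inductively. After $k$ blocks, pick $\varepsilon_k<1/k$ so that mollification changes their total flux by at most $1$. Then take all later blocks so small in $L^1$ that together they change $\int J_{\varepsilon_k}\cdot e_3$ by at most $1$. The sum is a steady solution in $H^s\cap W^{\sigma,3}$ for all $s<4/7$ and $\sigma<8/21$, and $\int J_{\varepsilon_k}\cdot e_3\to\infty$.

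In particular, boundedness cannot simply be deleted from the theorem of [IS].

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BT] D. W. Boutros, E. S. Titi, On the conservation of helicity by weak solutions of the 3D Euler and inviscid MHD equations, arXiv:2410.00813.

[CCFS] A. Cheskidov, P. Constantin, S. Friedlander, R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, *Nonlinearity* 21 (2008).

[Ch] N. N. Chentsov, Weak convergence of stochastic processes whose trajectories have no discontinuities of the second kind and the "heuristic" approach to the Kolmogorov–Smirnov tests, *Theory Probab. Appl.* 1 (1956).

[CKN] J. Cheeger, B. Kleiner, A. Naor, Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$, *Acta Math.* 207 (2011).

[Co] P. Constantin, Local formulae for the hydrodynamic pressure and applications, *Russian Math. Surveys* 69 (2014).

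[DI] L. De Rosa, M. Inversi, Dissipation in Onsager's critical classes and energy conservation in $BV\cap L^\infty$ with and without boundary, *Comm. Math. Phys.* 405 (2024).

[EFR] A. Enciso, A. J. Fernández, D. Ruiz, Smooth nonradial stationary Euler flows on the plane with compact support, arXiv:2406.04414.

[G] A. V. Gavrilov, A steady Euler flow with compact support, *Geom. Funct. Anal.* 29 (2019).

[GKN] V. Giri, H. Kwon, M. Novack, Non-conservation of a generalized helicity in the Euler equations, arXiv:2601.05869.

[I] M. Inversi, Fine dissipative properties of Euler solutions with measure first derivatives, arXiv:2510.10704.

[IS] M. Inversi, M. Sorella, The helicity distribution for the 3D incompressible Euler equations, arXiv:2410.02728.

[WWWY] Y. Wang, W. Wei, G. Wu, Y. Ye, On the energy and helicity conservation of the incompressible Euler equations, arXiv:2307.08322.

[Y] L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936).
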